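\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}

\title[Incompressible iterates]{A short proof of incompressibility for iterates of polarized endomorphisms of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

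\begin{abstract}
Luo, Oguiso and Zhang proved that a polarized endomorphism $f$ of an abelian variety $A$ has an incompressible iterate if all subtori of $A$ are $f$-preperiodic up to translation. Their argument rests on the theory of rationally connected varieties and the boundedness of Fano varieties. We give a short proof that uses neither, and whose deepest inputs are resolution of singularities, Hodge symmetry and Riemann--Roch. It also gives a uniform index: $f^s$ is incompressible for all $s\geq 2\dim(A)^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero, and varieties are irreducible.

\medskip

Essential dimension, which goes back to Buhler and Reichstein \cite{BR97}, counts the parameters needed to define a finite cover. A finite surjective morphism $f\colon X\to X'$ is \emph{incompressible} if $\ed(f)=\dim(X)$, that is, if it does not come birationally, by base change, from a cover of smaller dimension. Koll\'ar and Zhuang \cite[Theorem~1]{KZ} settled a conjecture of Brosnan by showing that multiplication by an integer $m\geq 2$ on an abelian variety is incompressible. They asked whether the same holds for all polarized endomorphisms \cite[Question~19]{KZ}. Here a self-morphism $f$ of a projective variety is \emph{polarized} if $f^*L\cong L^{\otimes q}$ for an ample line bundle $L$ and an integer $q>1$.

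Luo, Oguiso and Zhang found polarized endomorphisms of abelian surfaces with no incompressible iterate \cite[Example~5.5]{LOZ}. Their main theorem \cite[Theorem~1.4]{LOZ} says that such an iterate does exist under a dynamical hypothesis. To state it, call an abelian subvariety $B\subset A$ a \emph{subtorus}, and say that $B$ is \emph{$f$-preperiodic} (resp.\ \emph{$f$-preperiodic up to translation}) if $f^j(B)$ equals (resp.\ is a translate of) $f^i(B)$ for some $j>i\geq 0$. For subsequent work on projective spaces and ruled surfaces, see \cite{LZ,FLZ}.

In this paper we give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm: main}
Let $f$ be a polarized endomorphism of an abelian variety $A$ of dimension $n\geq 1$. If all subtori of $A$ are $f$-preperiodic up to translation, then $f^s$ is incompressible for every integer $s\geq 2n^2$.
\end{theorem}

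In this generality, the index obtained in \cite{LOZ} depends on the degree of the polarization and on a common period of the subtori. An index depending only on $n$ is given in \cite[Theorem~1.6]{LOZ} when $A$ is isogenous to a product of elliptic curves and its one-dimensional subtori are $f$-stable up to translation.

The geometric part of our proof is the next statement, which involves no dynamics. We write
$$\tau_d:=\prod_{p\text{ prime}}p^{\lfloor d/(p-1)\rfloor}$$
for the denominator of the $d$-th Todd polynomial.

\begin{proposition}\label{prop: criterion}
Let $h\colon A\to A'$ be an isogeny with $\ed(h)<\dim(A)$, and let $G\subset\Ker(h)$ be a subgroup killed by a positive integer $m$. Then there are a subtorus $B\subset A$ and an integer $0\leq d<\dim(B)$ such that $|G\cap B|$ divides $\tau_d\,m^d$.
\end{proposition}

The proof of Theorem~\ref{thm: main} has three steps. We list them together with the parts of \cite{LOZ} that they replace.
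\begin{enumerate}
\item Let $m$ be a power of a prime dividing $q$. Fitting's lemma produces $m^{\dim(B)}$ points of $\Ker(f^s)\cap B[m]$ for each preperiodic subtorus $B$, with $s$ independent of $B$ (Lemma~\ref{lem: torsion}). So we need neither a common period of the subtori nor a bound for the exponent of $\Ker(f^s)$ \cite[Lemmas~2.7 and~3.1]{LOZ}.

\item We pass to a smallest subtorus that can still be compressed. Minimality forces the target $Y$ to have no regular forms of positive degree, so $\chi(Y,\cO_Y)=1$ (Lemma~\ref{lem: minimal}). This is the main new point. It replaces the structure theorem for rational images of abelian varieties \cite[Corollary~7]{KZ}, which depends on maximal rationally connected fibrations and the Graber--Harris--Starr theorem \cite{GHS03}.

\item The projection formula for a quotient map, together with Riemann--Roch, bounds the order of a group acting on $Y$ in terms of its exponent (Lemma~\ref{lem: order}). This replaces the Jordan property of Prokhorov and Shramov \cite{PS16}, and with it Birkar's boundedness theorem for Fano varieties \cite{Bir21}.
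\end{enumerate}

\begin{remark}
The plan of finding a subtorus $B$ such that $G\cap B$ acts faithfully on a variety of smaller dimension with $\chi(\cO)=1$ is due to Koll\'ar and Zhuang. So is the use of Chern numbers and Todd denominators in this problem, which builds on Haution's work \cite{Hau19}; see also \cite{Hau26}. For abelian $p$-groups, Lemma~\ref{lem: order} follows from \cite[Proposition~8 and the proof of Corollary~9]{KZ}. We prove it directly, using the splitting principle and descent of line bundles instead of invariant cycles and small orbits. Step (1) adapts the familiar argument that the unit-root part of Frobenius is isotropic for a polarization. Step (2) uses the classical fact that the tangent spaces of a generating family of subvarieties span the Lie algebra. No result of \cite{KZ} or \cite{LOZ} is assumed in our proofs.
\end{remark}

\section{Preliminary results}

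For an abelian variety $B$, we write $B[m]$ for its $m$-torsion subgroup and $T_pB=\varprojlim B[p^j]\cong\Z_p^{2\dim(B)}$ for its Tate module. Algebraic equivalence of line bundles is denoted by $\equiv$. Besides the basic properties of Chern classes \cite[\S\S2.5, 3.2]{Ful}, we use four standard facts.

\begin{enumerate}
\item[(F1)] A projective variety with an action of a finite group has an equivariant projective resolution of singularities \cite[Theorem~13.2]{BM97}.

\item[(F2)] If $Y$ is smooth and projective, then $h^i(Y,\cO_Y)=h^0(Y,\Omega_Y^i)$ (Hodge symmetry, which holds over $k$ by the Lefschetz principle).

\item[(F3)] If $Y$ is smooth and projective of dimension $d$, then $\tau_d\,\chi(Y,\cO_Y)$ is an integral linear combination of the Chern numbers of $Y$ (Hirzebruch--Riemann--Roch; see \cite[Corollary~15.2.1]{Ful} and \cite[Lemma~1.7.3]{Hir66}).

\item[(F4)] A line bundle $L$ on an abelian variety $B$ has an alternating Riemann form $e_L\colon T_pB\times T_pB\to\Z_p(1)\cong\Z_p$. It is additive in $L$, depends only on $L$ modulo $\equiv$, and is compatible with pull-back by homomorphisms. If $L$ is ample, it is nondegenerate over $\Q_p$ \cite[\S20]{Mum74}.
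\end{enumerate}

\begin{definition}[{cf.\ \cite[Definition~2.1]{BR97}}]\label{defn: ed}
Let $h\colon X\to X'$ be a finite surjective morphism of varieties, and put $E=k(X)$ and $F=h^*k(X')$. Then $\ed(h)$ is the least transcendence degree over $k$ of a field $k\subset F_0\subset F$ for which there is a field $F_0\subset E_0\subset E$ with $[E_0:F_0]=[E:F]$ and $E_0F=E$.
\end{definition}

\begin{definition}
Let a finite subgroup $G$ of an abelian variety $A$ act on $A$ by translations. A \emph{$G$-compression} of $A$ is a dominant $G$-equivariant rational map $A\dashrightarrow Y$, where $Y$ is a smooth projective variety with a faithful $G$-action and $\dim(Y)<\dim(A)$.
\end{definition}

The link between these notions is well known (cf.\ \cite[Lemma~2.2]{BR97}).

\begin{lemma}\label{lem: compression}
If $h\colon A\to A'$ is an isogeny with $\ed(h)<\dim(A)$, then $A$ has a $G$-compression for every subgroup $G\subset\Ker(h)$.
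\end{lemma}

\begin{proof}
Take $E_0/F_0$ as in Definition~\ref{defn: ed}, with $\operatorname{trdeg}_kF_0<\dim(A)$. The compositum $K\subset E$ of the fields $g(E_0)$, $g\in G$, is $G$-stable and finite over $F_0$. The action on $K$ is faithful, because $G$ fixes $F$ and $KF=E$. To obtain $Y$, normalize a projective model of $K^G$ in $K$ and apply (F1).
\end{proof}

\section{Torsion in kernels of polarized isogenies}

In this section we show that the kernel of a fixed iterate meets every preperiodic subtorus in a large group. The polarization is used only here.

\begin{lemma}\label{lem: torsion}
Let $f$ be a self-isogeny of an $n$-dimensional abelian variety $A$ with $f^*L\equiv L^{\otimes q}$ for an ample line bundle $L$. Let $p$ be a prime dividing $q$, let $m=p^a$ with $a\geq1$, and let $s\geq 2na$. Then every $f$-preperiodic subtorus $B$ satisfies
$$|\Ker(f^s)\cap B[m]|\geq m^{\dim(B)}.$$
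\end{lemma}

\begin{proof}
Suppose that $f^{i+r}(B)=f^i(B)$ with $r>0$. Both $f^r(B)$ and $B$ are the identity component of $(f^i)^{-1}(f^i(B))$, so $g:=f^r|_B$ is a self-isogeny of $B$.

By Fitting's lemma, each finite group $B[p^j]$ is canonically the direct sum of a subgroup on which $g$ is nilpotent and a subgroup on which $g$ is bijective. In the limit we get a $g$-stable decomposition $T_pB=N\oplus I$, where $g$ is nilpotent on $N/mN$ and $g(I)=I$. The Riemann form $e$ of $L|_B$ satisfies $e(gx,gy)=q^re(x,y)$ by (F4). Hence
$$e(I,I)=e(g^jI,g^jI)\subset q^{rj}\Z_p\quad\text{for all }j\geq1,$$
so $I$ is isotropic. Since $e$ is nondegenerate, $\rank I\leq\dim(B)$ and $\rank N\geq\dim(B)$. Thus $N/mN\subset B[m]$ has at least $m^{\dim(B)}$ elements, and it is killed by some power of $f$.

Finally, the subgroups $\Ker(f^j)\cap A[m]$ increase strictly with $j$ until they become constant. As $|A[m]|=p^{2na}$, they are constant for $j\geq 2na$. So $f^s$ kills $N/mN$.
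\end{proof}

\section{Compressions of abelian varieties: Proof of Theorem~\ref{thm: main}}

In this section we bound the same groups from above, assuming that a compression exists, and compare the two bounds.

\subsection{Proof of Proposition~\ref{prop: criterion}}

We begin with the target of a minimal compression.

\begin{lemma}\label{lem: minimal}
Let $G$ be a finite subgroup of an abelian variety $A$. Let $B\subset A$ be a subtorus with a $(G\cap B)$-compression $\phi\colon B\dashrightarrow Y$, and suppose that $B$ has the least dimension among such subtori. Then $H^0(Y,\Omega_Y^i)=0$ for all $i>0$. In particular, $\chi(Y,\cO_Y)=1$.
\end{lemma}

\begin{proof}
Choose a dense open set $U\subset B$ such that $\phi|_U$ is a smooth morphism and all points of $\phi(U)$ have trivial stabilizer in $G\cap B$. Composing $\phi$ with a translation preserves equivariance, so we may assume that $0\in U$. For $x\in U$, let $F_x$ be the connected component through $x$ of the fiber of $\phi|_U$. It is smooth, irreducible and of positive dimension.

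We first show that these fibers generate $B$. Choose a finite sequence $x_1,\dots,x_l$ in $U$ for which the closure $C$ of the image of
$$\Sigma\colon F_{x_1}\times\dots\times F_{x_l}\to B,\qquad (z_1,\dots,z_l)\mapsto\sum_j(z_j-x_j)$$
has the largest possible dimension. For any $x\in U$, the closure of $C+(F_x-x)$ is irreducible and contains $C$, so it equals $C$ by maximality. Since $0\in C$, this gives $F_x\subset x+C$. It also gives $C+C\subset C$. Then $c+C=C$ for all $c\in C$ by dimension, so $C$ is a subtorus.

The set $C\cap U$ contains $0$, and it contains $F_x$ whenever it contains $x$. Hence the closure of $\phi(C\cap U)$ has dimension less than $\dim(C)$. The group $G\cap C$ acts on this closure, and acts faithfully because $\phi(0)$ has trivial stabilizer. By (F1), $C$ has a $(G\cap C)$-compression. The minimality of $B$ now gives $C=B$.

Thus $\Sigma$ is dominant, and its differential is surjective at some point $(z_1,\dots,z_l)$. Identifying the tangent spaces of $B$ with $\Lie(B)$ by translation, we get
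\begin{equation}\label{eq: span}
\Lie(B)=\sum_jT_{z_j}F_{x_j}=\sum_j\Ker(d\phi_{z_j}).
\end{equation}

Let $\omega\in H^0(Y,\Omega^i_Y)$ with $i>0$. Since $\phi$ is defined outside a set of codimension at least two, $\phi^*\omega$ extends to a regular form on $B$. Such a form is translation invariant, so we may view it as an element of $\bigwedge^i\Lie(B)^\vee$. Evaluating at $z_j$ shows that its contraction with any vector of $\Ker(d\phi_{z_j})$ is zero. By \eqref{eq: span}, $\phi^*\omega=0$, and so $\omega=0$ because $\phi|_U$ is smooth. The last assertion follows from (F2).
\end{proof}

Next we bound the order of a group acting on such a variety.

\begin{lemma}\label{lem: order}
Let a finite group $G$ of exponent dividing $m$ act faithfully on a smooth projective variety $Y$ of dimension $d$. Then $|G|$ divides $\tau_d\,m^d\,\chi(Y,\cO_Y)$.
\end{lemma}

\begin{proof}
We may assume that $d>0$. Let $t_1,\dots,t_d$ be a transcendence basis of $k(Y)^G$. The flag $\langle dt_1\rangle\subset\langle dt_1,dt_2\rangle\subset\cdots$ is a $G$-equivariant rational section of the bundle of complete flags in $\Omega^1_Y$. Let $Z$ be the closure of its image. Then $Z\to Y$ is birational and equivariant, and the pull-back of $\Omega_Y^1$ to $Z$ has a filtration whose quotients are $G$-linearized line bundles $L_1,\dots,L_d$. By (F3) and the Whitney formula, $\tau_d\,\chi(Y,\cO_Y)$ is an integral linear combination of intersection numbers $(L_{i_1}\cdots L_{i_d})$ on $Z$.

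Let $\pi\colon Z\to Z/G$ be the quotient map, which has degree $|G|$. The stabilizer of any point acts trivially on the fiber of $L_i^{\otimes m}$ at that point. So $L_i^{\otimes m}$ has an invariant nowhere zero section over each orbit. Extending it to a $G$-stable affine neighborhood and averaging, we get an invariant generator of $L_i^{\otimes m}$ near the orbit. The ratios of these generators are invariant units, so $L_i^{\otimes m}\cong\pi^*M_i$ for a line bundle $M_i$ on $Z/G$. By the projection formula,
$$m^d\,(L_{i_1}\cdots L_{i_d})=|G|\,(M_{i_1}\cdots M_{i_d}).$$
Intersection numbers of line bundles on a projective variety, singular or not, are integers. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: criterion}]
By Lemma~\ref{lem: compression}, $A$ has a $G$-compression, so we can choose $B\dashrightarrow Y$ as in Lemma~\ref{lem: minimal}. Then $d:=\dim(Y)<\dim(B)$ and $\chi(Y,\cO_Y)=1$. Apply Lemma~\ref{lem: order} to the action of $G\cap B$ on $Y$.
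\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

It remains to take $m$ large enough to outweigh the factor $\tau_d$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $f^*L\cong L^{\otimes q}$ with $L$ ample and $q>1$. The map $f_0:=f-f(0)$ is a self-isogeny with $f_0^*L\equiv L^{\otimes q}$, and each $f^j$ is $f_0^j$ followed by a translation. Hence $\ed(f^s)=\ed(f_0^s)$. Moreover, all subtori are $f_0$-preperiodic, since two subtori that are translates of each other coincide.

Fix a prime $p\mid q$, and set $m:=p^n$ and $G:=\Ker(f_0^s)\cap A[m]$. Suppose that $\ed(f_0^s)<n$. Proposition~\ref{prop: criterion} gives a subtorus $B$ and an integer $0\leq d<\dim(B)\leq n$ such that $|G\cap B|$ divides $\tau_d\,m^d$. Now $G$ is a $p$-group, and the $p$-part of $\tau_d$ is at most $p^d<m$. Therefore
$$|G\cap B|\leq p^d\,m^d<m^{d+1}\leq m^{\dim(B)}.$$
Since $s\geq 2n^2$, this contradicts Lemma~\ref{lem: torsion} with $a=n$.
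\end{proof}

\begin{remark}
Proposition~\ref{prop: criterion} also recovers two earlier results.
\begin{enumerate}
\item For $G=A[p]$ and $d<\dim(B)$, the order $|G\cap B|=p^{2\dim(B)}$ does not divide $\tau_d\,p^d$. So multiplication by any positive multiple of $p$ is incompressible, which is \cite[Theorem~1]{KZ}.

\item Let $f$ be a self-isogeny with $f^*L\equiv L^{\otimes q}$, $L$ ample, such that $f(B)=B$ for all subtori $B$. Let $c$ be the degree of the polarization $\lambda_L\colon A\to A^\vee$. We count as in \cite[Lemmas~3.1 and~4.2]{LOZ}. The identity $(f^s)^\vee\lambda_Lf^s=q^s\lambda_L$ shows that $cq^s$ kills $G=\Ker(f^s)$, while $|G\cap B|=\deg(f^s|_B)=q^{s\dim(B)}$. By Proposition~\ref{prop: criterion}, $f^s$ is incompressible as soon as $q^s>\tau_{n-1}\,c^{\,n-1}$. This gives the effective estimate of \cite{LOZ}, with the explicit number $\tau_{n-1}$ in place of the Jordan constant.
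\end{enumerate}
\end{remark}

\section{A further question}

Let $s(n)$ be the least positive integer that can replace $2n^2$ in Theorem~\ref{thm: main}. The following variant of \cite[Example~1.3]{LOZ} shows that $s(n)\geq n$.

\begin{example}
Let $E$ be an elliptic curve, let $A=E^n$ with $n\geq2$, and let
$$f(z_1,\dots,z_n)=(z_2,\dots,z_n,2^nz_1).$$
The ample divisor $H=\sum_j4^{n-j}\{z_j=0\}$ satisfies $f^*H\sim4H$. Since $f^n$ is multiplication by $2^n$, all subtori are $f$-preperiodic. Up to a permutation of the factors, $f^{n-1}$ is the product of an isogeny of $E^{n-1}$ with the identity of $E$. Hence $\ed(f^{n-1})\leq n-1$.
\end{example}

\begin{question}
We have $n\leq s(n)\leq 2n^2$. What is the value of $s(n)$?
\end{question}

\begin{thebibliography}{Mum74}

\bibitem[BM97]{BM97} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

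\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[BR97]{BR97} J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[FLZ]{FLZ} Q.~Fang, Y.~Luo and D.-Q.~Zhang, \emph{Essential dimensions of polarized endomorphisms of certain algebraic surfaces}, arXiv:2606.24103.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Hau19]{Hau19} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem[Hau26]{Hau26} O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

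\bibitem[Hir66]{Hir66} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem[KZ]{KZ} J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, Pure Appl. Math. Q. \textbf{22} (2026), no.~2, 675--690. Numbering as in arXiv:2402.15362.

\bibitem[LOZ]{LOZ} Y.~Luo, K.~Oguiso and D.-Q.~Zhang, \emph{Essential dimensions of polarized endomorphisms of abelian varieties}, arXiv:2512.04942.

\bibitem[LZ]{LZ} Y.~Luo and D.-Q.~Zhang, \emph{Galois self-covers of projective spaces and essential dimensions}, arXiv:2606.10207.

\bibitem[Mum74]{Mum74} D.~Mumford, \emph{Abelian varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem[PS16]{PS16} Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\end{thebibliography}

\end{document}
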